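\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\bO}{\partial\Omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Holomorphic Support Functions and Plurisubharmonic Defining Functions for Smooth $\C$-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose $\Omega$ is a bounded $\C$-convex domain in $\C^n$, $n\geq2$, with a smooth boundary of arbitrary type. We show that $\Omega$ has global holomorphic support functions which are linear fractional and depend smoothly on the boundary point. As a consequence, $\Omega$ has a Lipschitz plurisubharmonic defining function. We also show that a smooth plurisubharmonic defining function need not exist, for any $n\geq2$. A smooth defining function which is plurisubharmonic on the boundary always exists when $n=2$, and need not exist when $n\geq4$.
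\end{abstract}

\section{Introduction}

\subsection{Earlier Work and the Main Results}

A convex domain lies on one side of each of its tangent hyperplanes, and it has a convex defining function. Much of the function theory of convex domains rests on these two facts. One would like to know which other domains have their holomorphic counterparts.

\begin{problem}[Support Functions and Defining Functions]\label{prob}
Let $\Omega\subset\C^n$ be a bounded domain with a smooth boundary.
\begin{itemize}
\item[(a)] Find functions $S_p$, holomorphic near $\Ob$ and depending smoothly on $p\in\bO$, with
\[
S_p(p)=0,\qquad dS_p(p)\neq0,\qquad \re S_p<0\ \text{ in }\Omega .
\]
\item[(b)] Find a defining function of $\Omega$ which is plurisubharmonic in $\Omega$.
\end{itemize}
\end{problem}

Pseudoconvexity is not enough for either part. Kohn and Nirenberg \cite{KN} found a pseudoconvex domain of finite type for which (a) fails locally. The worm domains of Diederich and Forn{\ae}ss \cite{DFworm} give a global obstruction to (b), and local obstructions were found in \cite{Fornaess} and \cite{Behrens}.

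There is also a weaker version of (b). A smooth defining function is \emph{plurisubharmonic on the boundary} if its full complex Hessian is non-negative at the points of $\bO$. Boas and Straube \cite{BS} proved that this implies global regularity of the $\overline\partial$-Neumann problem. Its relation to (b) was studied in \cite{FH} and \cite{GH}.

We consider Problem \ref{prob} for the complex analogue of convex domains.

\begin{definition}
A domain in $\C^n$ is \emph{$\C$-convex} if each of its non-empty intersections with a complex line is connected and simply connected.
\end{definition}

For smooth bounded domains in dimension $n\geq2$ this is the same as lineal convexity: no complex tangent hyperplane meets the domain. The hypothesis only says that an affine function does not vanish in $\Omega$. It gives no direct information on the argument of that function, which is what (a) requires.

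The closest earlier result is due to Diederich and Forn{\ae}ss \cite{DFlineal}, who constructed smooth families of holomorphic support functions for lineally convex domains of \emph{finite type}. These were applied to the $\overline\partial$-equation in \cite{DFi}. Pflug and Zwonek \cite{PZ} constructed peak functions for certain $\C$-convex domains from their planar projections. Smooth $\C$-convex domains can be exhausted by strongly linearly convex ones \cite{Jacquet,Edigarian}, but the exhaustion does not come with the uniform estimates needed here. To our knowledge, (a) has been open without a type condition, and (b) has been open even in finite type.

We answer (a) affirmatively for every smooth bounded $\C$-convex domain. Let $r$ be a smooth defining function of $\Omega$, and let $d_\Omega$ be the distance to $\bO$. For $p\in\bO$ put
\[
\ell_p(z)=\sum_j \frac{\partial r}{\partial z_j}(p)(z_j-p_j),\qquad H_p=\{\ell_p=0\}.
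\]

\begin{theorem}[Linear Fractional Support Functions]\label{thm:support}
Suppose $\Omega\subset\C^n$, $n\geq2$, is a bounded $\C$-convex domain with a smooth boundary. Then there are complex affine functions $\widetilde m_p$, depending smoothly on $p\in\bO$, with $\widetilde m_p(p)=1$ and with no zeros in $\Ob$, such that $S_p=\ell_p/\widetilde m_p$ satisfies
\begin{equation}\label{eq:support}
\re S_p(z)\leq -c\left(d_\Omega(z)+d_\Omega(z^*)+|z-z^*|^2\right),\qquad p\in\bO,\ z\in\Ob .
\end{equation}
Here $z^*$ is the orthogonal projection of $z$ to $H_p$, and $c>0$ is a constant.
\end{theorem}

\begin{remark}
The projective map $z\mapsto(z-p)/\widetilde m_p(z)$ takes $\Omega$ to a bounded domain lying on one side of its \emph{real} tangent hyperplane at the image of $p$. Conversely, this property at every $p$ implies lineal convexity, so it characterizes smooth bounded $\C$-convex domains. Also, $e^{S_p}$ is holomorphic near $\Ob$ and peaks exactly on $H_p\cap\Ob$.
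\end{remark}

The answer to (b) depends on the regularity one asks for.

\begin{theorem}[Plurisubharmonic Defining Functions]\label{thm:psh}
Let $n\geq2$.
\begin{itemize}
\item[(i)] Every bounded $\C$-convex domain $\Omega\subset\C^n$ with a smooth boundary has a Lipschitz plurisubharmonic defining function. That is, on a neighborhood of $\Ob$ there is a Lipschitz plurisubharmonic function $\rho$ with $\Omega=\{\rho<0\}$ and $c\,d_\Omega\leq|\rho|\leq C\,d_\Omega$.
\item[(ii)] There are a bounded $\C$-convex domain $\Omega\subset\C^n$ with a smooth boundary and a point $p\in\bO$ such that no smooth local defining function at $p$ is plurisubharmonic in $\Omega$ near $p$.
\end{itemize}
\end{theorem}

For the weaker version of (b), the answer depends on the dimension.

\begin{theorem}[Plurisubharmonicity on the Boundary]\label{thm:boundary}
\
\begin{itemize}
\item[(i)] Every bounded $\C$-convex domain in $\C^2$ with a smooth boundary has a smooth defining function which is plurisubharmonic on the boundary.
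\item[(ii)] For every $n\geq4$ there is a bounded $\C$-convex domain in $\C^n$ with a smooth boundary which has no such defining function, even locally at some boundary point.
\end{itemize}
\end{theorem}

\begin{remark}
In Theorem \ref{thm:psh}(ii) the boundary has an explicit polynomial parametrization near $p$. It is not convex in any local holomorphic coordinates, because a smooth convex hypersurface has a smooth convex local defining function. By Theorem \ref{thm:boundary}(i), the example in $\C^2$ also separates the two smooth versions of (b).
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm:boundary}(i) holds in $\C^3$. Nor do we determine the best regularity, between Lipschitz and $C^\infty$, in Theorem \ref{thm:psh}(i).
\end{remark}

\subsection{Ideas of the Proofs}

Write the boundary locally as $\re w+\Phi(Z,v)=0$, with $v=\im w$, and expand
\[
\Phi(Z,v)=\phi(Z)+v\psi(Z)+O(v^2).
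\]
Lineal convexity gives $\phi\geq0$. A support function exists if the term $v\psi$ can be absorbed, that is, if $\psi^2\leq C\phi$.

On complex tangent vectors the real Hessian is non-negative; equivalently, the holomorphic Hessian is dominated by the Levi form. The derivative of a non-negative function is bounded by its square root. Differentiating in $v$, we find that $(\psi'')^2$ is controlled by $\phi''$ along each ray, up to lower order terms. A projective map removes the linear part of $\psi$, and two integrations give $\psi^2\leq C\phi$ near the origin. Removing the mixed term and comparing $\psi$ with $\phi$ are also the starting point of \cite{DFlineal}. Our comparison uses four derivatives of the boundary and no type condition.

A local estimate is not enough, because $H_p$ may touch or nearly touch $\Ob$ far from $p$. We carry the estimate along $H_p$ using the connectedness of line sections. We then show that $H_p\cap\Ob$ lifts to a convex cone in $\C^{n+1}$, which allows us to keep the poles of $S_p$ away from $\Ob$.

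The counterexamples come from a single construction, which turns a one-parameter family of real convex functions into a $\C$-convex hypersurface ruled by real lines.

\subsection{Notation and Conventions}

Smooth means $C^\infty$. Real tangent vectors are identified with elements of $\C^n$, and $D_X$ is the real directional derivative. We take $r\in C^\infty(\C^n)$, with $r>0$ outside $\Ob$. We write
\[
\xi_z(X)=\sum_j r_j(z)X^j,\qquad Q_z(X,Y)=D_XD_Yr(z).
\]
Thus $D_Xr=2\re\xi(X)$ and $Q(X,Y)=2\re\,(D_Y\xi)(X)$.

We fix a closed ball $\Ball$ containing all points within distance $1+\operatorname{diam}\Omega$ of $\Omega$. On $\Ball$, $|r|$ is comparable to $d_\Omega$. The constants $c,C>0$, and those implicit in $O(\cdot)$, may change from line to line. They do not depend on the points under consideration.

\section{The Tangent Hyperplanes and the Auxiliary Functions}\label{sec:aux}

We use the following known result.

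\begin{theorem}[{\cite{Kiselman}, \cite[Section 2.5]{APS}}]\label{thm:known}
For a bounded domain $\Omega\subset\C^n$, $n\geq2$, with a smooth boundary, the following are equivalent: $\Omega$ is $\C$-convex; $H_p\cap\Omega=\emptyset$ for all $p\in\bO$; the Behnke--Peschl condition holds, namely
\begin{equation}\label{eq:BP}
Q_p(X,X)\geq0\qquad\text{for }p\in\bO,\ X\in\ker\xi_p .
\end{equation}
\end{theorem}

In Sections \ref{sec:aux}--\ref{sec:two}, $\Omega$ is a domain with these properties. Since $r\geq0$ on $H_q$, Lemma \ref{lem:glaeser} gives
\begin{equation}\label{eq:tangential}
|\xi_z(X)|\leq C\sqrt{r(z)}\,|X|\qquad\text{for }q\in\bO,\ z\in H_q\cap\Ball,\ X\in\ker\xi_q .
\end{equation}

Let $T$ be a real tangent vector to $\bO$ at $p$. We differentiate $\ell_p$ with respect to $p$ along $T$ and multiply by $i$. The result is the affine function
\begin{equation}\label{eq:mT}
m_p^T(z)=-i\,\xi_p(T)+i\,(D_T\xi)_p(z-p),
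\end{equation}
which is real linear in $T$.

We call $T$ \emph{normalized} if $\xi_p(T)=i$. Smooth normalized vector fields on $\bO$ exist, for example $T^j=i\,r_{\bar j}/\sum_k|r_k|^2$. Given such a field, we put
\[
N_p=-iT_p,\qquad m_p=m_p^{T_p},\qquad \nu_p(z)=m_p(z)\,\xi_z(N_p).
\]
Then $\xi_p(N_p)=m_p(p)=\nu_p(p)=1$. The function $\im\nu_p$ plays the role of $\psi$.

For any $p,q\in\bO$, the vector $N_p-\xi_q(N_p)N_q$ lies in $\ker\xi_q$. So \eqref{eq:tangential} gives
\begin{equation}\label{eq:change}
\xi_z(N_p)=\xi_q(N_p)\,\xi_z(N_q)+O\big(\sqrt{r(z)}\big)\qquad\text{for }z\in H_q\cap\Ball .
\end{equation}

Finally, write $m_q(z)=1+\gamma(z-q)$, where $\gamma=i\,(D_T\xi)_q$. We use the projective map
\begin{equation}\label{eq:pi}
\pi_q(z)=\frac{z-q}{m_q(z)},\qquad \pi_q^{-1}(Y)=q+\frac{Y}{1-\gamma(Y)} .
\end{equation}
For $y\in H_q$ close to $q$, the \emph{arc from $q$ to $y$} is
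\[
y_t=\pi_q^{-1}\big(t\,\pi_q(y)\big)=q+\frac{t(y-q)}{(1-t)m_q(y)+t},\qquad 0\leq t\leq1 .
\]
It lies in $H_q$. If $f$ is complex affine and $Y=\pi_q(z)$, then $f(z)/m_q(z)=f(q)(1-\gamma(Y))+df(Y)$. Hence
\begin{equation}\label{eq:affine}
\frac{f(y_t)}{m_q(y_t)}\ \text{ is an affine function of }t .
\end{equation}

\section{The Main Estimate}

The purpose of this section is to prove the following.

\begin{proposition}\label{prop:main}
For every smooth normalized vector field there are $\delta,C>0$ with the following properties.
\begin{itemize}
\item[(i)] If $q\in\bO$, $y\in H_q$ and $|y-q|\leq\delta$, then along the arc from $q$ to $y$
\begin{equation}\label{eq:small}
|y_t-q|\leq 2t\delta,\qquad |m_q(y_t)-1|\leq\tfrac12,\qquad |\nu_q(y_t)-1|\leq\tfrac12,
\end{equation}
and
\begin{equation}\label{eq:local}
r(y_t)+\big(\im\nu_q(y_t)\big)^2\leq C\,r(y).
\end{equation}
\item[(ii)] For all $p\in\bO$ and $z\in H_p\cap\Ball$,
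\begin{equation}\label{eq:global}
|\im\nu_p(z)|\leq C\sqrt{r(z)} .
\end{equation}
\end{itemize}
\end{proposition}

The bounds \eqref{eq:small} hold by continuity for all small $\delta$.

\subsection{Proving (\ref{eq:local})}

{\bf Step 1.} We first normalize the boundary at $q$. Let $\tilde r=r\circ\pi_q^{-1}$, and write $Y=Z+wN_q$ with $Z\in\ker\xi_q$ and $w=u+iv$. Then $d\tilde r(0)=2\,du$. By \eqref{eq:pi}, $\pi_q^{-1}(Y)=q+Y+\gamma(Y)Y+O(|Y|^3)$. So, for $X\in\ker\xi_q$,
\[
D_X\partial_v\tilde r(0)=Q_q(X,T)+2\re\xi_q\big(\gamma(X)T+\gamma(T)X\big)=Q_q(X,T)+2\re\big(i\gamma(X)\big)=0 .
\]
By the implicit function theorem, for $|Z|,|u|,|v|\leq2\delta_0$ we have
\[
\tilde r=g\cdot\big(u+\Phi(Z,v)\big),\qquad \Phi(0)=0,\quad d\Phi(0)=0,\quad D_X\Phi_v(0)=0,
\]
with $g>0$. Since $\bO$ is compact, $\delta_0$ and the bounds for $g$, $1/g$, $\Phi$ and their derivatives can be chosen independent of $q$.

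The map $\pi_q$ takes complex hyperplanes to complex hyperplanes. Hence $\Phi(Z,0)\geq0$, and the function $u+\Phi$ satisfies \eqref{eq:BP} on its zero set.

{\bf Step 2.} We derive two differential inequalities. Fix a unit vector $X\in\ker\xi_q$, and denote $D_X$ by a subscript. At the boundary point over $(Z,v)$, the complex tangent vector with $Z$-component $X$ has $v$-component
\[
\beta=-\im\frac{2\,\partial_Z\Phi(X)}{1-i\Phi_v}.
\]
Therefore
\[
a(Z,v):=\Phi_{XX}+2\beta\,\Phi_{Xv}+\beta^2\Phi_{vv}\geq0 .
\]
For $|Z|\leq\delta_0$ and $v=0$, Lemma \ref{lem:glaeser} gives $a_v^2\leq Ca$ and $\beta^2\leq C\Phi$. Also
\[
a_v=\Phi_{XXv}+2\beta_v\Phi_{Xv}+O(|\beta|).
\]
Put $\phi(s)=\Phi(sX,0)$, $\psi(s)=\Phi_v(sX,0)$ and $a(s)=a(sX,0)$. On $[0,\delta_0]$ we obtain
\begin{equation}\label{eq:ode}
|\phi''-a|\leq C(\phi+\psi'^2),\qquad \psi''^2\leq C(a+\phi+\psi'^2).
\end{equation}
Moreover, $\phi,\phi',\psi,\psi'$ all vanish at $0$.

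{\bf Step 3.} We integrate \eqref{eq:ode}. Fix $\tau\in(0,\delta_0]$ and set
\[
I(x)=\int_0^x(x-s)a(s)\,ds,\qquad J=\int_0^\tau(\tau-s)\psi''(s)^2\,ds,\qquad \phi^*=\max_{[0,\tau]}\phi .
\]
The function $I$ is non-decreasing. By the Cauchy--Schwarz inequality, $\psi(\tau)^2\leq\tau^2J$ and
\[
(\tau-s)\psi'(s)^2\leq\tau(\tau-s)\int_0^s\psi''^2\leq\tau J\qquad\text{for }0\leq s\leq\tau .
\]
Thus $\int_0^\tau(\tau-s)(\phi+\psi'^2)\,ds\leq\tau^2(\phi^*+J)$. Now \eqref{eq:ode} gives, for $0\leq x\leq\tau$,
\[
|\phi(x)-I(x)|\leq C\tau^2(\phi^*+J),\qquad J\leq CI(\tau)+C\tau^2(\phi^*+J).
\]
If $\tau$ is below a small constant independent of $q$ and $X$, these imply first $\phi^*+J\leq CI(\tau)$, and then $I(\tau)\leq2\phi(\tau)$. Hence $\phi^*+\psi(\tau)^2\leq C\phi(\tau)$. Using this also with $s$ in place of $\tau$, we get
\begin{equation}\label{eq:odeconclusion}
\phi(s)+\psi(s)^2\leq C\phi(\tau)\qquad\text{for }0\leq s\leq\tau .
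\end{equation}

{\bf Step 4.} We return to the original coordinates. Let $x=\pi_q^{-1}(sX)\in H_q$. Then $r(x)=g\phi(s)$ and $\tilde r_v(sX)=g\psi(s)+g_v\phi(s)$. By \eqref{eq:pi}, the $v$-derivative of $\pi_q^{-1}$ at $sX$ equals $i\,m_q(x)N_q$ plus a bounded vector in $\ker\xi_q$. So \eqref{eq:tangential} gives
\[
\tilde r_v(sX)=-2\im\nu_q(x)+O\big(\sqrt{r(x)}\big).
\]
Taking $\tau X=\pi_q(y)$ in \eqref{eq:odeconclusion}, we obtain \eqref{eq:local} for small $\delta$.

\subsection{Proving (\ref{eq:global})}

We fix $\delta$ as in part (i). We may assume that $|z-p|>\delta$ and that $r(z)$ is below a small fixed constant. Let $\varepsilon>r(z)$ be small. It suffices to show that $|\im\nu_p(z)|\leq C\sqrt\varepsilon$.

{\bf Step 1.} We construct points $q_0=p,q_1,\dots,q_k\in\bO$, with $k\leq C$, such that
\begin{equation}\label{eq:chain}
|q_{j+1}-q_j|\leq\frac\delta4,\qquad |z-q_k|\leq\frac\delta4,\qquad \ell_{q_j}=\kappa_j\ell_p+O(\varepsilon)\ \text{ on }\Ball,
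\end{equation}
for some constants $\kappa_j$ with $c\leq|\kappa_j|\leq C$.

Choose $p',z'\in\Omega$ within distance $C\varepsilon$ of $p,z$, and let $L$ be the complex line through them. The affine function $\ell_p$ is $O(\varepsilon)$ at $p'$ and $z'$, and $|p'-z'|\geq\delta/2$. So $\ell_p=O(\varepsilon)$ on $L\cap\Omega$. By $\C$-convexity, the orthogonal projection $\Gamma$ of $L\cap\Omega$ to $H_p$ is connected. On $\Gamma$ we have $r\leq C_0\varepsilon$ for a constant $C_0$.

Let $\eta=\delta/20$. Join the projections of $p'$ and $z'$ by points $x_0,\dots,x_k\in\Gamma$ with $|x_{j+1}-x_j|<\eta$ and with $k$ minimal. The points $x_0,x_2,x_4,\dots$ are then $\eta$-separated, so $k\leq C$.

For $j\geq1$, let $x_j'$ be a minimum point on $H_p$ of
\[
x\mapsto r(x)+C_0\varepsilon\,\eta^{-2}|x-x_j|^2 .
\]
Since $r\geq0$ on $H_p$, we have $|x_j'-x_j|\leq\eta$ and $r(x_j')\leq C_0\varepsilon$. The first derivative test shows that $\xi_{x_j'}$ has norm $O(\varepsilon)$ on $\ker\xi_p$. Let $q_j$ be a boundary point nearest to $x_j'$. Then $|q_j-x_j'|\leq C\varepsilon$, so $\ell_p(q_j)=O(\varepsilon)$ and $\xi_{q_j}=\kappa_j\xi_p+O(\varepsilon)$. This gives \eqref{eq:chain} for small $\varepsilon$.

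{\bf Step 2.} We prove by induction on $j$ that
\begin{equation}\label{eq:induction}
|\im\nu_p(y)|\leq A_j\sqrt{\varepsilon+r(y)}\qquad\text{for }y\in H_{q_j},\ |y-q_j|\leq\delta,
\end{equation}
with $A_{j+1}\leq C(1+A_j)$. For $j=0$ this follows from \eqref{eq:local}.

Let $q=q_{j+1}$, and let $y\in H_q$ with $|y-q|\leq\delta$. Put $E=\sqrt{\varepsilon+r(y)}$. On the arc from $q$ to $y$, \eqref{eq:local} gives $r(y_t)\leq CE^2$ and $|\im\nu_q(y_t)|\leq CE$. So \eqref{eq:change} implies
\begin{equation}\label{eq:extrapolate}
\im\nu_p(y_t)=\re\nu_q(y_t)\cdot f(t)+O(E),\qquad f(t):=\im\frac{\xi_q(N_p)\,m_p(y_t)}{m_q(y_t)} .
\end{equation}
Here $\frac12\leq\re\nu_q(y_t)\leq\frac32$, and $f$ is affine by \eqref{eq:affine}.

For $t\leq\frac18$ we have $|y_t-q_j|\leq\delta/2$, and by \eqref{eq:chain} the point $y_t$ is within distance $C\varepsilon$ of $H_{q_j}$. The functions $r$ and $\nu_p$ are uniformly Lipschitz on $\Ball$. So \eqref{eq:induction} gives $|\im\nu_p(y_t)|\leq C(1+A_j)E$ for these $t$. Hence $|f|\leq C(1+A_j)E$ on $[0,\frac18]$. Since $f$ is affine, a bound of the same form holds at $t=1$. By \eqref{eq:extrapolate}, this proves \eqref{eq:induction} for $j+1$.

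Finally, $z$ is within distance $C\varepsilon$ of a point $y\in H_{q_k}$ with $|y-q_k|\leq\delta$. Since $k\leq C$, we get $|\im\nu_p(z)|\leq C\sqrt\varepsilon$. This completes the proof of Proposition \ref{prop:main}.

\section{Construction of the Support Functions}

Proposition \ref{prop:main} holds for every normalized field, but it does not prevent $m_p$ from vanishing on the contact set
\[
F_p=H_p\cap\Ob\subset\bO .
\]
In this section we choose a field for which $\nu_p>0$ on $F_p$. We then prove Theorem \ref{thm:support} and Theorem \ref{thm:psh}(i).

\subsection{Convexity of the Contact Sets}

Fix $p\in\bO$ and an auxiliary normalized field $T^0$. In Lemmas \ref{lem:cone} and \ref{lem:nofocal}, the notation $N$, $m$, $\nu$ refers to $T^0$.

Each $q\in F_p$ is a minimum point of $r|_{H_p}$. So $H_q=H_p$, and
\[
\xi_q=\kappa(q)\,\xi_p,\qquad \kappa(q)=\xi_q(N_p)\neq0 .
\]
The number $\kappa(q)$ does not depend on $T^0$. We put
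\[
\hat q=\kappa(q)\,(1,q)\in\C^{n+1},\qquad \mathcal C=\{s\hat q:\ s>0,\ q\in F_p\}.
\]

\begin{lemma}\label{lem:cone}
The cone $\mathcal C$ is convex.
\end{lemma}

\begin{proof}
We first show that $F_p$ is connected. Let $q\in F_p\setminus\{p\}$. Take points $p_j\to p$ and $q_j\to q$ in $\Omega$, and let $L_j$ be the complex line through $p_j$ and $q_j$. A subsequence of the connected compact sets $\overline{L_j\cap\Omega}$ converges in the Hausdorff metric. The limit is a connected subset of $F_p$ containing $p$ and $q$.

Let $K$ be the intersection of $\mathcal C$ with the unit sphere. The complex line spanned by $\hat q$ determines $q$. So $q\mapsto\hat q/|\hat q|$ is a homeomorphism from $F_p$ onto $K$, and $K$ contains no antipodal pair.

Let $q,y\in F_p$ with $|y-q|\leq\delta$. By \eqref{eq:small} and \eqref{eq:local}, the arc $y_t$ from $q$ to $y$ lies in $F_p$, and $\nu_q(y_t)$ is real and positive. Since $\nu_q(y_t)=m_q(y_t)\kappa(y_t)/\kappa(q)$, we have
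\[
\frac{\hat y_t}{\nu_q(y_t)}=\kappa(q)\,\frac{(1,y_t)}{m_q(y_t)} .
\]
By \eqref{eq:affine}, the right-hand side traces a line segment. Thus any two sufficiently close points of $K$ are joined in $K$ by their shortest spherical arc. Now apply Lemma \ref{lem:sphere}.
\end{proof}

\subsection{Choosing the Transversal Field}

\begin{lemma}\label{lem:nofocal}
For every $q\in F_p$ there is $T\in T_p\bO$ with $\kappa(q)\,m_p^T(q)=1$.
\end{lemma}

\begin{proof}
Let $f=m_q/\kappa(q)$, so that $\kappa(q)f(q)=1$. It suffices to find $T$ with $f=m_p^T$ on $H_p$.

We apply \eqref{eq:global} at $q$ and use \eqref{eq:change}. Since $H_q=H_p$, this gives
\begin{equation}\label{eq:admissible}
\big|\im\big(\xi_z(N_p)f(z)\big)\big|\leq C\sqrt{r(z)}\qquad\text{for }z\in H_p\cap\Ball .
\end{equation}
In particular, $f(p)$ is real. By \eqref{eq:global} at $p$, the function $f_1=f-f(p)m_p$ also satisfies \eqref{eq:admissible}, and $f_1(p)=0$. Putting $z=p+sX$ and letting $s\to0$, we get
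\[
\big(\im df_1(X)\big)^2\leq C\,Q_p(X,X)\qquad\text{for }X\in\ker\xi_p .
\]
So $\im df_1$ vanishes on the null space of $Q_p|_{\ker\xi_p}$. Hence there is $Y\in\ker\xi_p$ with $\im df_1=\frac12Q_p(Y,\cdot)$ on $\ker\xi_p$.

By \eqref{eq:mT}, $m_p^Y(p)=0$ and $\im dm_p^Y=\frac12Q_p(Y,\cdot)$. A complex linear functional is determined by its imaginary part, so $f_1=m_p^Y$ on $H_p$. We take $T=f(p)T^0_p+Y$.
\end{proof}

\begin{proposition}\label{prop:field}
There is a smooth normalized vector field for which $\re\nu_p>0$ on $F_p$ for every $p\in\bO$.
\end{proposition}

\begin{proof}
Fix $p$, and regard affine functions of $z$ as linear functions of $(1,z)$. This gives a real linear map
\[
\Theta:\C^{n+1}\to(T_p\bO)^*\qquad\text{with}\qquad \Theta(\hat q)(T)=\re\big(\kappa(q)\,m_p^T(q)\big).
\]
By Lemma \ref{lem:nofocal}, $\Theta$ has no zero on $\mathcal C$. By Lemma \ref{lem:cone}, the convex hull of $\{\hat q:q\in F_p\}$ is a compact subset of $\mathcal C$. Its image under $\Theta$ can therefore be strictly separated from $0$. So there is $T\in T_p\bO$ with
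\begin{equation}\label{eq:positive}
\re\big(\kappa(q)\,m_p^T(q)\big)>0\qquad\text{for all }q\in F_p .
\end{equation}
Taking $q=p$ shows that a positive multiple of $T$ is normalized.

Extend this multiple to a smooth normalized field near $p$. The set $\{(p,q):p\in\bO,\ q\in F_p\}$ is compact, and $\kappa$ is continuous on it. So \eqref{eq:positive} persists at nearby base points. Both \eqref{eq:positive} and the normalization are preserved by convex combinations of vectors $T$, so a partition of unity gives a global field. For this field, the left-hand side of \eqref{eq:positive} is $\re\nu_p(q)$.
\end{proof}

\subsection{The Support Estimate and the Lipschitz Defining Function}

\begin{proof}[Proof of Theorem \ref{thm:support}]
We use the field of Proposition \ref{prop:field}. For $p\in\bO$ and $z\in\Ob$, put
\[
\ell=\ell_p(z),\qquad y=z-\ell N_p\in H_p .
\]
By compactness there is $\varepsilon_1>0$ such that, whenever $|\ell|\leq\varepsilon_1$, we have $y\in\Ball$, $\re\nu_p(y)\geq c$ and $|m_p(y)|\geq c$. In this range let $\omega=\ell/m_p(y)$. Taylor's formula gives
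\[
r(z)=r(y)+2\re\big(\nu_p(y)\,\omega\big)+O(|\ell|^2).
\]
By \eqref{eq:global}, $2|\im\nu_p(y)|\,|\omega|\leq\frac12r(y)+C|\ell|^2$. Therefore
\[
2\re\nu_p(y)\,\re\omega\leq-|r(z)|-\tfrac12r(y)+C|\ell|^2 .
\]

Next, $\re\big(\ell\,\overline{m_p(z)}\big)=|m_p(y)|^2\re\omega+O(|\ell|^2)$. Also $|y-z^*|\leq C|\ell|$, so \eqref{eq:tangential} gives $r(z^*)\leq2r(y)+C|\ell|^2$. Hence, for a constant $M$,
\[
\re\big(\ell_p(z)\overline{m_p(z)}\big)\leq-c\big(|r(z)|+r(z^*)\big)+M|\ell_p(z)|^2 .
\]
After increasing $M$, this also holds when $|\ell|\geq\varepsilon_1$.

Let $\widetilde m_p=m_p-(M+1)\ell_p$. On $\Ob$ we have
\begin{equation}\label{eq:final}
\re\big(\ell_p(z)\overline{\widetilde m_p(z)}\big)\leq-c\big(|r(z)|+r(z^*)\big)-|\ell_p(z)|^2 .
\end{equation}
This shows that $\widetilde m_p\neq0$ on $\Ob\setminus F_p$. On $F_p$ we have $\widetilde m_p=m_p\neq0$ by Proposition \ref{prop:field}. Dividing \eqref{eq:final} by $|\widetilde m_p(z)|^2$ gives \eqref{eq:support}.
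\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psh}(i)]
There is a bounded neighborhood of $\Ob$ on which $|\widetilde m_p|\geq c$ for all $p$. On it we define
\[
\rho(z)=\max_{p\in\bO}\re S_p(z).
\]
This is a maximum of uniformly Lipschitz pluriharmonic functions, so it is Lipschitz and plurisubharmonic. By \eqref{eq:support}, $\rho\leq-c\,d_\Omega$ on $\Ob$. Since $S_p(p)=0$, we have $\rho=0$ on $\bO$, and hence $|\rho|\leq C\,d_\Omega$.

If $z\notin\Ob$ and $p$ is a nearest boundary point, then
\[
\re S_p(z)=\tfrac12|\nabla r(p)|\,d_\Omega(z)+O\big(d_\Omega(z)^2\big).
\]
So $\rho\geq c\,d_\Omega$ outside $\Omega$, after shrinking the neighborhood.
\end{proof}

\section{An Explicit Defining Function in Dimension Two}\label{sec:two}

In this section $n=2$ and $T$ is any smooth normalized field. We regard $\ell$ and $m=iT\ell$ as smooth maps from $\bO$ to the three-dimensional space of complex affine functions, on which we fix a Hermitian norm. Since $\ell_p\not\equiv0$, $\ell_p(p)=0$ and $m_p(p)=1$, the product $\ell\wedge m$ never vanishes. Theorem \ref{thm:boundary}(i) follows from the next result.

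\begin{proposition}
Let $h$ be a smooth real function with
\[
e^h=\frac{|\ell\wedge m|}{|\ell|^2}\qquad\text{on }\bO,
\]
and let $\rho=e^hr$. Then $\rho+M\rho^2$ is plurisubharmonic on the boundary for large $M$.
\end{proposition}

\begin{proof}
Let $L=\sum L^j\partial_j=r_2\partial_1-r_1\partial_2$. On $\bO$ we put
\[
A=\sum r_{j\bar k}L^j\overline{L^k},\quad B=\sum r_{jk}L^jL^k,\quad a=\sum r_{j\bar k}L^j\overline{N^k},\quad b=\sum r_{jk}L^jN^k .
\]
Condition \eqref{eq:BP} says that $|B|\leq A$. We write $\equiv$ for equality up to $O(\sqrt A)$. Lemma \ref{lem:glaeser}, applied to $A$, $A+\re B$ and $A+\im B$ along the integral curves of $T$, gives
\begin{equation}\label{eq:TA}
TA\equiv0,\qquad TB\equiv0 .
\end{equation}

Let $e_p$ be the affine function with $e_p(p)=0$, $de_p(L)=1$ and $de_p(N)=0$. Differentiating $\ell_p$ with respect to $p$, we find
\begin{equation}\label{eq:Lell}
L\ell=b\,\ell+B\,e,\qquad \bar L\ell=\bar a\,\ell+A\,e .
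\end{equation}
Let $Y$ be $L$ or $\bar L$. Then $Ym=iT(Y\ell)+i[Y,T]\ell$, and $[Y,T]$ is a combination of $L$, $\bar L$ and $T$. By \eqref{eq:TA} and \eqref{eq:Lell}, there are smooth functions $\mu_Y,\mu_Y'$ with
\[
Ym\equiv\mu_Ym+\mu_Y'\ell .
\]
Evaluating these affine functions at $p$ gives $\mu_Y\equiv(Ym)_p(p)$. Differentiating the identity $m_p(p)=1$ gives
\[
(\bar Lm)_p(p)=0,\qquad (Lm)_p(p)=-dm_p(L)=-i\,(ib-ia)=b-a .
\]
So $\Lambda=\ell\wedge m$ satisfies $L\Lambda\equiv(2b-a)\Lambda$ and $\bar L\Lambda\equiv\bar a\Lambda$. Consequently,
\[
L\log|\Lambda|^2\equiv2b,\qquad L\log|\ell|^2\equiv a+b,\qquad Lh\equiv-a .
\]

On $\bO$, the complex Hessian of $\rho+M\rho^2$ in the frame $L,N$ is
\[
e^h\begin{pmatrix}A&a+Lh\\ \overline{a+Lh}&2Me^h+O(1)\end{pmatrix},
\]
where the term $O(1)$ does not depend on $M$. Since $|a+Lh|^2\leq CA$, this matrix is non-negative for large $M$.
\end{proof}

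\section{Obstructions to Smooth Defining Functions}

In this section we prove Theorem \ref{thm:psh}(ii) and Theorem \ref{thm:boundary}(ii). By Lemma \ref{lem:close}, it suffices to construct germs of hypersurfaces satisfying \eqref{eq:BP}. It also suffices to treat $n=2$ and $n=4$ respectively. Indeed, the product of such a germ with $\C^k$ again satisfies \eqref{eq:BP}, and defining functions of the product can be restricted to a slice.

\subsection{Hypersurfaces Associated to Families of Convex Functions}

Let $\Phi(s,t)$ be a smooth real function near $0\in\R^{n-1}\times\R$. Assume that $\Phi(0)=0$, $d\Phi(0)=0$, and that $\Phi$ is convex in $s$ for each $t$. Put
\[
P=\nabla_s\Phi,\qquad \sigma=i+\Phi_t .
\]
Let $\mathcal M\subset\C^{n-1}\times\C$ be the germ of hypersurface parametrized by
\begin{equation}\label{eq:param}
z=s+\sigma y,\qquad w=it+\Phi+\sigma\,y\cdot P,\qquad (s,t,y)\in\R^{n-1}\times\R\times\R^{n-1}.
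\end{equation}
Its tangent space at $0$ is $\{\re w=0\}$. We take the domain to lie on the side towards which $\re w$ increases. All statements below refer to a small neighborhood of $0$.

Differentiating \eqref{eq:param} gives
\[
dw-P\cdot dz=\sigma\,(dt+y\cdot dP)\qquad\text{on }\mathcal M .
\]
So the complex tangent spaces are given by $dt+y\cdot dP=0$. Moreover, for any smooth defining function $\rho$ there is a smooth real function $h(s,t,y)$ such that, at the points of $\mathcal M$,
\begin{equation}\label{eq:lambda}
\partial\rho=\lambda\,(dw-P\cdot dz),\qquad \lambda=\rho_w=-\frac{i\,e^h}{\sigma}.
\end{equation}

\begin{lemma}
The hypersurface $\mathcal M$ satisfies \eqref{eq:BP}.
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, the real Hessian of $\rho$ on complex tangent vectors is $-2\re(\lambda\,dP\cdot dz)$. We substitute $dz=ds+y\,d\Phi_t+\sigma\,dy$ and use $y\cdot dP=-dt$. The result is
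\begin{equation}\label{eq:II}
\frac{2e^h}{|\sigma|^2}\big(dP\cdot ds-dt\,d\Phi_t\big)=\frac{2e^h}{|\sigma|^2}\big(\Phi_{ss}(ds,ds)-\Phi_{tt}\,dt^2\big).
\end{equation}
On these vectors $(1+y\cdot P_t)\,dt=-\Phi_{ss}(y,ds)$. Since $\Phi_{ss}\geq0$, it follows that $dt^2\leq C|y|^2\Phi_{ss}(ds,ds)$. So \eqref{eq:II} is non-negative for small $y$.
\end{proof}

\begin{lemma}\label{lem:necessary}
Suppose $\rho$ is plurisubharmonic on the boundary, and let $G(s,t)=-\nabla_yh(s,t,0)$.
\begin{itemize}
\item[(i)] For all $e\in\R^{n-1}$, we have $|e\cdot(G-P_t)|^2\leq C\,\Phi_{ss}(e,e)$.
\item[(ii)] If $\Phi_{ss}e=0$ at $(s,t)$, then for all small $y$
\begin{equation}\label{eq:null}
e\cdot\nabla_sh=0,\qquad \big(e+(e\cdot P_t)y\big)\cdot\nabla_yh=-e\cdot P_t .
\end{equation}
In particular, $(e\cdot\nabla_s)G=0$ at $(s,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $y=0$ or $\Phi_{ss}e=0$. Then the real vectors
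\[
U=e\cdot\nabla_s,\qquad V=\big(e+(e\cdot P_t)y\big)\cdot\nabla_y
\]
are complex tangent, and $Vz=\sigma\,Uz$. So they span a complex line, and $\bar X=V-\sigma U$ annihilates $z$ and $w$; that is, $\bar X$ is of type $(0,1)$.

By \eqref{eq:II}, the Levi form of $\rho$ on $X$ is at most $C\Phi_{ss}(e,e)$. We apply the Cauchy--Schwarz inequality for the complex Hessian of $\rho$ to $\partial_w$ and $X$. This gives $|\bar X\lambda|^2\leq C\Phi_{ss}(e,e)$. On the other hand, \eqref{eq:lambda} gives
\[
\bar X\log\lambda=Vh-\sigma\,Uh+U\sigma=\big(Vh+e\cdot P_t-\Phi_t\,Uh\big)-i\,Uh .
\]
So $|Uh|^2+|Vh+e\cdot P_t|^2\leq C\Phi_{ss}(e,e)$, which proves (i) and \eqref{eq:null}. The last assertion follows by differentiating the first equation of \eqref{eq:null} in $y$.
\end{proof}

\subsection{The Example in $\C^2$}

\begin{proof}[Proof of Theorem \ref{thm:psh}(ii)]
Let $n=2$ and
\[
\Phi(s,t)=\frac{s^6}{30}-\frac{ts^4}{6}+\frac{t^2s^2}{2},\qquad\text{so that}\qquad \Phi_{ss}=(s^2-t)^2,\quad P_t=2ts-\tfrac23s^3 .
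\]
Suppose a smooth defining function $\rho$ is plurisubharmonic in $\{\rho<0\}$ near $0$. By continuity it is plurisubharmonic on the boundary, so Lemma \ref{lem:necessary} applies.

{\bf Step 1.} We show that
\begin{equation}\label{eq:hss}
h_{ss}\leq0\qquad\text{on }\{t=s^2\}.
\end{equation}
Fix $s_0$, let $t=s_0^2$, and let $P_0,\sigma_0,b$ be the values of $P,\sigma,P_t$ at $(s_0,t)$. Let $\Sigma\subset\mathcal M$ be the surface on which $t$ has this value. We use $z$ as a complex coordinate on $\Sigma$.

We have $P=P_0+O(|s-s_0|^3)$ and $\sigma=\sigma_0+b(s-s_0)+O(|s-s_0|^3)$. So \eqref{eq:param} gives, on $\Sigma$,
\begin{align}
w&=P_0z+\mathrm{const}+O(|s-s_0|^3),\label{eq:osculate}\\
\sigma\,(1+by)&=\sigma_0+b(z-s_0)+O(|s-s_0|^3).\label{eq:holo}
\end{align}
By \eqref{eq:null}, both first derivatives of $\tilde h=h+\log(1+by)$ on $\Sigma$ vanish along the whole line $s=s_0$. By \eqref{eq:lambda} and \eqref{eq:holo}, $\log\lambda-\tilde h$ is a holomorphic function of $z$ up to $O(|s-s_0|^3)$. Therefore, at any point $p$ of this line,
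\begin{equation}\label{eq:laplace}
\lambda_{\bar z}=0,\qquad \frac{\lambda_{z\bar z}}{\lambda}=\tilde h_{z\bar z}=h_{ss}\,|s_z|^2,
\end{equation}
where derivatives in $z$ are taken on $\Sigma$.

Now let $X=\partial_z+P_0\partial_w$, a vector field on $\C^2$ with constant coefficients, and let $E=X\bar X\rho$. Then $E\geq0$ on $\{\rho\leq0\}$, and $E(p)=0$ by \eqref{eq:II}. So $dE=\vartheta\,d\rho$ at $p$ for some $\vartheta\leq0$.

By \eqref{eq:osculate}, $\Sigma$ agrees to second order at $p$ with the complex line in the direction $X$. Hence
\[
\vartheta\lambda=E_w=X\bar X\rho_w=\lambda_{z\bar z}\qquad\text{at }p .
\]
Since $s_z\neq0$, this and \eqref{eq:laplace} prove \eqref{eq:hss}.

{\bf Step 2.} By \eqref{eq:null}, $h_s$ vanishes on $\{t=s^2\}$. So $h_s=(s^2-t)\,k$ for a smooth function $k(s,t,y)$. Now \eqref{eq:hss} reads
\[
2s\,k(s,s^2,y)\leq0 .
\]
This holds for both signs of $s$, so $k(0,0,y)=0$ for all small $y$. In particular, $k_y(0,0,0)=0$. Therefore, as $\alpha\to0$,
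\[
G(\alpha,\alpha^2)-G(-\alpha,\alpha^2)=-\int_{-\alpha}^{\alpha}(s^2-\alpha^2)\,k_y(s,\alpha^2,0)\,ds=O(\alpha^4).
\]
But Lemma \ref{lem:necessary}(i) gives $G=P_t=\frac43s^3$ on $\{t=s^2\}$, so the left-hand side equals $\frac83\alpha^3$. This is a contradiction.
\end{proof}

\subsection{The Example in $\C^4$}

\begin{proof}[Proof of Theorem \ref{thm:boundary}(ii)]
{\bf Step 1.} We construct $\Phi$. For real variables $x_1,x_2,\mu,t$, put
\[
f=x_1^2-\mu^2,\qquad \chi=\frac{x_1^4}{12}-\frac{\mu^2x_1^2}{2},
\]
and
\[
\Psi=\frac{x_1^6}{30}-\frac{\mu^2x_1^4}{6}+\frac{\mu^4x_1^2}{2}+\mu^6x_2^2+t\chi x_2+t^2(x_1^2+x_2^2).
\]
The subscripts $1,2$ on $\Psi$ and $\chi$ denote derivatives in $x_1,x_2$. For $|x_1|,|x_2|,|\mu|\leq\frac12$ we have
\[
\Psi_{11}=f^2+tfx_2+2t^2\geq\tfrac12(f^2+t^2),\qquad \Psi_{22}=2(\mu^6+t^2),\qquad \Psi_{12}=t\chi_1 .
\]
Also $\chi_1=\frac13x_1f-\frac23\mu^2x_1$ and $\mu^2|x_1|\leq|\mu|^3+|\mu f|$, so $|\chi_1|\leq\frac12|f|+\frac23|\mu|^3$. Hence
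\[
\Psi_{12}^2\leq t^2(f^2+\mu^6)\leq\Psi_{11}\Psi_{22},
\]
and $\Psi$ is convex in $(x_1,x_2)$.

For a small fixed $\mu_0>0$, define
\[
\Phi(s,t)=\max_{|\mu|\leq\mu_0}\Big[\Psi(s_1,s_2,\mu,t)+\mu s_3-\frac{\mu^2}{2}\Big].
\]
This function is convex in $s$. Near $0$ the bracket has negative second derivative in $\mu$, and the maximum is attained where $s_3=\mu-\Psi_\mu$. So $\Phi$ is smooth near $0$, and $(x_1,x_2,\mu,t)=(s_1,s_2,\mu,t)$ are smooth coordinates. In these coordinates
\[
P=(\Psi_1,\Psi_2,\mu),\qquad \Phi_t=\Psi_t .
\]
In particular, $\Phi(0)=0$ and $d\Phi(0)=0$. For $j=1,2$, let
\[
e^{(j)}=\frac{\partial s}{\partial x_j}=(\delta_{1j},\delta_{2j},-\Psi_{j\mu}).
\]
The chain rule gives
\begin{equation}\label{eq:ej}
\Phi_{ss}e^{(j)}=(\Psi_{1j},\Psi_{2j},0),\qquad \Phi_{ss}(e^{(j)},e^{(j)})=\Psi_{jj},\qquad e^{(j)}\cdot P_t=\Psi_{jt}.
\end{equation}

{\bf Step 2.} Suppose the corresponding hypersurface $\mathcal M\subset\C^4$ has a smooth defining function which is plurisubharmonic on the boundary. Let $g(x_1,\mu)$ be the second component of $G$, restricted to the plane $\{t=x_2=0\}$.

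On this plane, $e^{(2)}=(0,1,0)$, $\Psi_{22}=2\mu^6$ and $\Psi_{2t}=\chi$. So Lemma \ref{lem:necessary}(i) gives $|g-\chi|\leq C|\mu|^3$. By Taylor's formula,
\[
g=\chi+\mu^3k(x_1,\mu)
\]
for a smooth function $k$.

On the two lines $x_1=\pm\mu$ of this plane, \eqref{eq:ej} gives $\Phi_{ss}e^{(1)}=0$. So $\partial g/\partial x_1=0$ there, by Lemma \ref{lem:necessary}(ii). Since $\chi_1(\pm\mu,\mu)=\mp\frac23\mu^3$, we get
\[
\frac{\partial k}{\partial x_1}(\pm\mu,\mu)=\pm\frac23\qquad\text{for small }\mu\neq0 .
\]
This contradicts the continuity of $\partial k/\partial x_1$ at $0$.
\end{proof}

\appendix

\section{Two Elementary Lemmas}

The first lemma is Glaeser's inequality \cite{Glaeser}.

\begin{lemma}\label{lem:glaeser}
Suppose $f\in C^2([-\delta,\delta])$ satisfies $0\leq f\leq K$ and $|f''|\leq K$. Then $f'(0)^2\leq Cf(0)$, where $C$ depends only on $K$ and $\delta$.
\end{lemma}

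\begin{proof}
We may assume $f(0)>0$. For $0<x\leq\delta$, Taylor's formula gives $x|f'(0)|\leq f(0)+Kx^2/2$. Take $x=\delta\sqrt{f(0)/K}$.
\end{proof}

The second is a spherical form of the Tietze--Nakajima theorem, with the usual shortest path proof.

\begin{lemma}\label{lem:sphere}
Let $K$ be a compact connected subset of a Euclidean unit sphere which contains no antipodal pair. Suppose any two sufficiently close points of $K$ are joined in $K$ by their shortest spherical arc. Then the cone $\{sx:s>0,\ x\in K\}$ is convex.
\end{lemma}

\begin{proof}
By connectedness, any two points of $K$ are joined in $K$ by a path of finite length. By compactness there is a shortest such path. The hypothesis implies that it is locally a great circle arc, so it runs along a single great circle. Its length is less than $\pi$, since $K$ contains no antipodal pair. The cone over this path is convex.
\end{proof}

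\section{Closing Up a Germ of Hypersurface}

\begin{lemma}\label{lem:close}
Let $r$ be smooth near $0\in\C^n$, $n\geq2$, with $r(0)=0$ and $dr(0)\neq0$. Suppose \eqref{eq:BP} holds on $\{r=0\}$. Then there is a bounded $\C$-convex domain with a smooth boundary which coincides with $\{r<0\}$ near $0$.
\end{lemma}

\begin{proof}
For $z$ near $0$ and any $X\in\C^n$, compare $z$ with a nearest point of $\{r=0\}$, and compare $X$ with its projection to the complex tangent space there. Then \eqref{eq:BP} gives
\begin{equation}\label{eq:extendedBP}
Q_z(X,X)\geq-C\big(|r(z)|\,|X|^2+|\xi_z(X)|\,|X|\big).
\end{equation}

Let $\delta>0$ be small. Choose a smooth convex function $\theta$ which vanishes on $(-\infty,\delta^2]$ and is positive on $(\delta^2,\infty)$. Put
\[
R=r+K\theta(|z|^2).
\]
We take $K$ so large that $R>0$ on $\{|z|=2\delta\}$. By Sard's theorem, we may also assume that $-K$ is a regular value of $r/\theta(|z|^2)$ on $\{\delta<|z|<2\delta\}$. Then $0$ is a regular value of $R$ on $\{|z|<2\delta\}$.

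Suppose $R(z)=0$ and $\partial R(X)=0$ at $z$. Then
\[
|r(z)|=K\theta\leq4\delta^2K\theta',\qquad |\xi_z(X)|\leq2\delta K\theta'|X| .
\]
The real Hessian of $K\theta(|z|^2)$ on $X$ is at least $2K\theta'|X|^2$. So \eqref{eq:extendedBP} gives
\[
D_XD_XR\geq K\theta'\big(2-4C\delta^2-2C\delta\big)|X|^2\geq0 .
\]
Let $\Omega$ be the component of $\{R<0,\ |z|<2\delta\}$ with $0$ on its boundary. It coincides with $\{r<0\}$ near $0$, and it is $\C$-convex by Theorem \ref{thm:known}.
\end{proof}

\end{document}
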